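# Global minimality of rotationally symmetric $p$-harmonic maps into spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iagar and Moll proved that the $p$-energy of maps $D^2\to S^2$ with latitude boundary data has a unique minimizer, up to reflection, among rotationally symmetric maps. We prove that it is the unique minimizer among all Sobolev maps. More generally, we determine all minimizers $B^n\to S^N$ with such data, for every $N\ge n\ge2$ and $1<p<\infty$. The new range is $1<p<2$. In particular, the equator map is minimizing if and only if $p\le n-2\sqrt{n-1}$.

## 1. Introduction

Let $N\ge n\ge 2$. Let $B$ be the unit ball of $\mathbb R^n\subset\mathbb R^{N+1}$, and fix a unit vector $\mathbf e\perp\mathbb R^n$. For $0<\ell\le\pi/2$ we minimize $E_p(v)=\frac1p\int_B|\nabla v|^p$ over
$$\mathcal A_\ell=\{v\in W^{1,p}(B,S^N):\ v(\theta)=\sin\ell\,\theta+\cos\ell\,\mathbf e\ \text{ on }\partial B\}.$$
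A rotationally symmetric map $U_h(r\theta)=\sin h(r)\,\theta+\cos h(r)\,\mathbf e$ is $p$-harmonic when
$$(r^{n-1}\sigma^{p-2}h')'=(n-1)r^{n-3}\sigma^{p-2}\sin h\cos h,\qquad \sigma^2=|\nabla U_h|^2=h'^2+(n-1)\frac{\sin^2h}{r^2}.\tag{1}$$

Put $p_n=n-2\sqrt{n-1}$. Lemma 1 provides an increasing solution $h$ with $h(0)=0$. It takes every value in $[0,\pi/2)$, and it reaches $\pi/2$ exactly when $p>p_n$. If $h(\rho)=\ell$, set $U^\ell(x)=U_h(\rho x)$. This map is real analytic on $\overline B$.

**Theorem A.** *Let $1<p<\infty$.*

1. *If $\ell<\pi/2$, then $U^\ell$ is the unique minimizer of $E_p$ in $\mathcal A_\ell$.*
2. *If $\ell=\pi/2$ and $p>p_n$, the minimizers are exactly the maps obtained from $U^{\pi/2}$ by replacing $\mathbf e$ with any unit vector orthogonal to $\mathbb R^n$.*
3. *If $\ell=\pi/2$ and $p\le p_n$, the equator map $x/|x|$ is the unique minimizer.*

**Theorem B.** *For $p=1$, the map $U^\ell$ minimizes $E_1$ in $\mathcal A_\ell$ whenever it is defined. The equator map is minimizing if and only if $n\ge5$.*

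### Previous results

- For $n=N=2$, Iagar and Moll [IM, Theorem 1] proved existence, uniqueness and regularity of the minimizer **among rotationally symmetric maps**. Dal Passo, Giacomelli and Moll [DGM] treated that class for $p=1$.
- For $p=2$ the unrestricted problem is classical: see Brezis–Coron [BC], Jäger–Kaul [JK] and Sandier–Shafrir [SS].
- For $p\ge2$, Fardoun studied the symmetric solutions [F1] and proved uniqueness in an open hemisphere [F2]. Hong [H] proved that the equator map is minimizing for $2\le p\le p_n$; see also Wang [W].
- The equator map is unstable for $p_n<p<n$; see [MM, Section 3].
- Li [Li] recently proved that $x/|x|$ is the unique minimizer for all $1<p<n$ among maps into $S^{n-1}$. Those competitors cannot leave the equator.

### What is new

The case $p\ge2$ of Theorem A is thus essentially known, and we include its short proof only for completeness. That proof uses the convexity of $t\mapsto t^{p/2}$, which fails for $p<2$.

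To my knowledge, Theorem A for $1<p<2$ and Theorem B are new, already for $D^2\to S^2$. They remove the symmetry assumption on competitors from [IM] and hold in every dimension. They also give the sharp Jäger–Kaul threshold for $1\le p<2$. For example, the equator map $B^6\to S^6$, which is unstable for $p=2$, is the unique minimizer for $1<p\le6-2\sqrt5$.

### Method

We use the solution of (1) with $p=1$ to define a potential $\phi$, and prove a sharp inequality on spheres (Lemma 2). This reduces the problem to a differential inequality in the two variables $r$ and $\arcsin(v\cdot\theta)$. We solve that inequality in Section 6, using the ODE estimates of Sections 4 and 5. The use of null Lagrangians and of averaging over subspaces in such problems goes back to Lin [L] and Coron–Gulliver [CG].

Throughout, $d=n-1$ and $\varepsilon=p-1$. A dot denotes $r\partial_r=\partial_\tau$, where $\tau=\log r$. Brackets $\langle\cdot\rangle$ denote the average over $\theta\in S^d$.

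## 2. The profile, and the case $p\ge 2$

In the variables $c=\cos h$ and $\kappa=\dot h/\sin h$, equation (1) becomes
$$\dot c=-\kappa(1-c^2),\qquad \dot\kappa=\frac{d+\kappa^2}{d+\varepsilon\kappa^2}\big[d(c-\kappa)+\varepsilon\kappa(1-c\kappa)\big].\tag{2}$$

**Lemma 1.** *Let $p\ge1$. Equation (1) has an increasing solution $h$ mapping an interval $[0,r_*)$ onto $[0,\pi/2)$. It is odd and analytic near $0$, with $h'(0)=1$. On $(0,r_*)$ we have $\kappa>c$, and also $\kappa<1$ if $p<2$.*

*If $p\le p_n$, then $r_*=\infty$ and $\kappa\to0$. If $p>p_n$, then $r_*<\infty$, and $h$ continues analytically past $r_*$ with $\kappa(r_*)>0$.*

*Proof.* The point $(1,1)$ is a saddle of (2), with eigenvalues $2$ and $-(d+1)$. Take the unstable branch with $c<1$. It is parametrized analytically by $r^2=e^{2\tau}$, and we normalize it by $1-c\sim r^2/2$. Its slope at the saddle is
$$\lim_{r\to0}\frac{1-\kappa}{1-c}=\frac{(d+1)(d-\varepsilon)}{(d+3)(d+\varepsilon)}<1.\tag{3}$$
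At a point with $\kappa=c\in(0,1)$ we would have $\dot\kappa>\dot c$. Hence $\kappa>c$ as long as $c>0$. If $p<2$, the slope (3) is positive and $\dot\kappa<0$ on $\kappa=1$, so $\kappa<1$.

Since $\dot\kappa\le p\kappa$, there is no blow-up, and $c$ decreases to $0$ at some $r_*\le\infty$. If $r_*<\infty$, then $\kappa(r_*)>0$ because $(0,0)$ is an equilibrium.

The ratio $x=c/\kappa\in(0,1)$ satisfies
$$\dot x=-1+c^2+\frac{d+\kappa^2}{d+\varepsilon\kappa^2}\,x\,(d-\varepsilon-dx+\varepsilon c\kappa).\tag{4}$$
The condition $p\le p_n$ means $d-\varepsilon\ge2\sqrt d$. In that case $\dot x\ge c^2+\kappa^2/d>0$ at $x=d^{-1/2}$. Thus $\kappa<\sqrt d\,c$, and $r_*=\infty$.

Conversely, suppose $r_*=\infty$. Then $\int^\infty\kappa\,d\tau<\infty$, which together with $\dot\kappa\le p\kappa$ gives $\kappa\to0$. So $\dot x=-1+(d-\varepsilon)x-dx^2+o(1)$. Since $x$ stays positive, $d-\varepsilon\ge2\sqrt d$. ∎

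**Proof of Theorem A for $p\ge2$** (the standard argument; compare [H, F2]). Let $U$ be the asserted minimizer, let $v\in\mathcal A_\ell$, and put $f=v-U$. Convexity of $t^{p/2}$, the equation for $U$, and $2U\cdot f=-|f|^2$ give
$$E_p(v)-E_p(U)\ge\frac12\int_B|\nabla U|^{p-2}\big(|\nabla f|^2-|\nabla U|^2|f|^2\big).$$

In cases 1 and 2, $U\cdot\mathbf e$ is a positive solution in $B$ of the linear equation associated with this quadratic form. In case 1 it is positive on $\overline B$, so the form is positive definite.

In case 2 it is the first Dirichlet eigenfunction. The form is then nonnegative, and it vanishes only for $f=(U\cdot\mathbf e)\mathbf b$ with $\mathbf b$ constant. The condition $|v|=1$ forces $\mathbf b\perp\mathbb R^n$ and $|\mathbf e+\mathbf b|=1$.

In case 3, $|\nabla U|^2=d/r^2$ and $d\le(n-p)^2/4$. The claim follows from Hardy's inequality $\int r^{2-p}|\nabla f|^2\ge\frac{(n-p)^2}4\int r^{-p}|f|^2$, which is strict for $f\neq0$. ∎

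## 3. The potential and an inequality on spheres

Apply Lemma 1 with $p=1$, and let $k(G)$ be the value of $\kappa$ where $h=G\in(0,\pi/2)$. Define
$$u=k^2,\quad a=1-\frac{\cos G}{k},\quad R=\sin G\sqrt{d+u},\quad \Pi=1-da+da^2,\quad D=k\sin G\,\partial_G.$$
Then $0<a,u<1$, and $(a,u)\to(0,1)$ as $G\to0$. Equations (2) and (4) give
$$Du=-2ua(d+u),\qquad Da=\Pi-u(1-a).\tag{5}$$
By (3) and analyticity, $Da>0$ near $G=0$. At a first zero of $Da$ we would have $D^2a=-(1-a)Du>0$, which is impossible. So $a$ increases, $u$ decreases, and $\Pi>0$. If $d\ge4$, the orbit converges to an equilibrium as $G\to\pi/2$:
$$u\downarrow0,\qquad a\uparrow a_\infty:=\tfrac12\big(1-\sqrt{1-4/d}\big)\le\tfrac12.\tag{6}$$

Extend $k$ to an even function and set
$$\psi=(d+u)^{-1/2},\qquad \phi=\psi\sin G,\qquad Z=\phi'^2,\qquad\gamma=-\phi''.$$
On $(0,\pi/2)$, (5) gives
$$\phi'=k\psi,\qquad Z=\frac u{d+u}=1-d\psi^2,\qquad D\log Z=-2da,\qquad \gamma=\frac{da}R>0.\tag{7}$$
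Thus $\phi$ is odd and $C^2$ on $[-\pi/2,\pi/2]$, with $\phi'>0$ in the interior. Moreover,
$$0\le\phi'\le(d+1)^{-1/2}\le\psi.\tag{8}$$

For a map $v$ write $G_v=\arcsin(v\cdot\theta)=\frac\pi2-\operatorname{dist}(v,\theta)$. Along rays we have $|\partial_rG_v|\le|\partial_rv|$.

**Lemma 2.** *Every $v\in W^{1,1}(S^d,S^N)$ satisfies*
$$d\,\langle\phi(G_v)\rangle\le\big\langle\sqrt{1-Z(G_v)}\;|\nabla_\theta v|\big\rangle .$$

*Proof.* Fix a unit-speed great circle $\theta(t)$ in $S^d$. For $y\in S^N$ put
$$K(t,y)=\frac12\int_{t-\pi}^t\phi\big(\arcsin(y\cdot\theta(s))\big)\,ds.$$
By dominated convergence $K$ is $C^1$. Since $\phi$ is odd, $K_t=\phi(G)$, where $G=\arcsin(y\cdot\theta(t))$. We claim that $|\nabla_yK|\le\psi(G)$.

Write the projection of $y$ onto the plane of the circle as $\sin H\,\theta(\Theta)$, and put $\vartheta=t-\Theta$. By continuity we may assume $0<H<\pi/2$. Since $K(t+\pi,y)=-K(t,y)$, we may also assume $|\vartheta|\le\pi/2$. We have
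$$K=\int_0^\vartheta\phi\big(\arcsin(\sin H\cos s)\big)\,ds,$$
because both sides have the same $t$-derivative and vanish at $\vartheta=0$.

Hence $K_\Theta/\sin H=-\psi(G)\cos\vartheta$. Also, by (8),
$$|K_H|=\left|\int_0^\vartheta\phi'\,\frac{\cos H\cos s}{\sqrt{1-\sin^2H\cos^2s}}\,ds\right|\le\frac{|\sin\vartheta|}{\sqrt{d+1}}\le\psi(G)|\sin\vartheta|.$$
Since $|\nabla_yK|^2=K_H^2+K_\Theta^2/\sin^2H$, the claim follows.

The map $v$ is absolutely continuous on almost every great circle. Integrating the derivative of $K(t,v(\theta(t)))$ over a period gives
$$\int_0^{2\pi}\phi(G_v)\,dt\le\int_0^{2\pi}\psi(G_v)\,|\nabla_\theta v\cdot\theta'|\,dt.$$
Now average over great circles. The mean of $|\nabla_\theta v\cdot\xi|$ over unit tangent vectors $\xi$ is at most $|\nabla_\theta v|/\sqrt d$, and $\sqrt d\,\psi=\sqrt{1-Z}$. ∎

**Proof of Theorem B.** By Cauchy–Schwarz and Lemma 2, for almost every $r$,
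$$\langle|\nabla v|\rangle\ge\Big\langle\phi'(G_v)\,\partial_rG_v+\frac dr\phi(G_v)\Big\rangle=r^{-d}\partial_r\big(r^d\langle\phi(G_v)\rangle\big).$$
Thus $E_1(v)\ge|S^d|\phi(\ell)$. Equality holds for $U^\ell$, because $\kappa=k(h)$. The equator map has energy $|S^d|/\sqrt d$. This equals the minimum exactly when $k(\pi/2)=0$, that is, when $d\ge4$. ∎

## 4. Estimates for the potential

Put $\eta=Da/(ua)$. From (5) we get $D\log R=u(1-2a)$, and therefore
$$\Gamma:=-2\,\frac{D\log\gamma}{D\log Z}=\frac{u(\eta-1+2a)}{da}=\frac{\Pi-u(1-2a^2)}{da^2}.\tag{9}$$
Set $C_2=3/2$, $C_3=6/5$, and $C_d=1.06$ for $d\ge4$.

**Lemma 3.** *The following hold on $(0,\pi/2)$.*

*(a) If $d=1$, then $1/u\ge1+2a+2a^2+3a^3$, $\;Z\ge1/12$, and $\Gamma\ge8Z$.*

*(b) If $d=2,3$, then $\Gamma\ge\dfrac{2C_d}{d(d+1)}$.*

*(c) If $d\ge2$ and $0\le z\le k$, then $(1+z/d)\big(1+z(2a-1)\big)<C_d$.*

*(d) If $d\ge4$, then $1-u(1-2a)\le R^2/d\le1$, $\;\gamma\le\sqrt d/2$, and $\gamma\Gamma/Z\ge5/\sqrt d$.*

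*Proof.* Regard $w=1/u$ as a function of $a$. It solves
$$w'=\frac{2aw(dw+1)}{\Pi w-1+a},\qquad w(0)=1.$$
We use a comparison principle. Let $\omega$ be $C^1$ on the range of $a$, with $\omega(0)=1$ and $\eta_\omega:=(\Pi\omega-1+a)/a>0$. Put
$$\Delta_\omega=2\omega(d\omega+1)-\omega'\eta_\omega.$$
*If $\Delta_\omega>0$ for $a>0$, then $w\ge\omega$. If $\Delta_\omega<0$ for $a>0$, then $w\le\omega$.*

In the first case, $(w-\omega)'>0$ at every contact point with $a>0$. So if $w<\omega$ somewhere, then $w<\omega$ on an interval $(0,a_0)$. Near $(0,1)$, the right side of the ODE is decreasing in $w$ wherever its denominator is positive. Hence $(w-\omega)'>0$ near $0$, contradicting $w(0)=\omega(0)$. The second case is symmetric.

**(a)** For $\omega_-=1+2a+2a^2+3a^3$ we have $\eta_{\omega_-}=2+a+3a^2-a^3+3a^4$ and
$$\Delta_{\omega_-}=a(2-8a+15a^2)+3a^4+21a^5-9a^6>0.$$
For $\omega_+=1+3a+7a^3$ we have $\eta_{\omega_+}=3-2a+10a^2-7a^3+7a^4$ and
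$$\Delta_{\omega_+}=-(1-a)\Big[5-19a+\tfrac{175}4a^2+49a^2(a-\tfrac12)^2+49a^4(1-a)\Big]<0.$$
So $\omega_-\le w\le11$, and $Z=1/(1+w)\ge1/12$.

Next, $a^2\Gamma/Z=(1+1/w)(\Pi w-1+2a^2)$. The $w$-derivative of this expression is $\Pi+(1-2a^2)/w^2$, which is positive for $w\ge\omega_-$. Substituting $\omega_-$ for $w$ gives
$$a\omega_-\,(\Gamma/Z-8)\ge2-2a^2-3a^3-5a^4+13a^5+3a^6+9a^7.$$
For $a\le2/3$, the inequality $13a^2-5a\ge-\frac12$ bounds the right side below by $2-2a^2-\frac72a^3\ge\frac2{27}$. For $a\ge2/3$ the right side is positive because $-3-5a+13a^2+3a^3\ge\frac13$.

**A bound for all $d\ge2$.** Let $E=1+a+2a^2$ and $\omega=E/\Pi$. Then $\eta_\omega=2+2a$, and since $E\geq1\geq\Pi$,
$$\tfrac12\Pi^2\Delta_\omega=dE(2a+4a^2)-\Pi(4a+2a^2)>0.$$
Hence
$$u\le\Pi/E,\qquad\eta\ge2+2a.\tag{10}$$

**(b)** We need $\Gamma\ge\frac12$ for $d=2$ and $\Gamma\ge\frac15$ for $d=3$. If $2a^2\ge1$, then $\Gamma\ge\Pi/(da^2)\ge1-d/4$, which suffices. Otherwise (9) and (10) give
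$$\Gamma\ge\Big(\frac1{da}+a-1\Big)\frac{1+4a}{E}.$$
For $a\le1/6$, both factors are at least $1$. For $1/6\le a\le2^{-1/2}$ we have $8a^2-8a+1\le0$, so the second factor is at least $4/3$. Then $\Gamma\ge\frac43(2/\sqrt d-1)$, which also suffices.

**(c)** Let $X=k(2a-1+1/d)$. By the AM–GM inequality, the product is at most $(1+X_+/2)^2$. Where $X>0$, (5) gives $DX<k\,(2-(d+1)a)$. It therefore suffices to bound $X_+$ for $a\le2/(d+1)$. We use (10).

- If $d\ge4$, then $X_+\le1/20$.
- If $d=3$, only $a\in[\frac13,\frac12]$ matters. There $u\le\frac3{14}$, so $X\le1/6$.
- If $d=2$, then $u\le\frac5{11}$ on $[\frac14,\frac12]$ and $u\le\frac5{18}$ on $[\frac12,\frac23]$. So $X\le0.44$.

In each case $(1+X_+/2)^2<C_d$.

**(d)** Here $a\le\frac12$. We have $\sin^2G=1-u(1-a)^2\ge1-\Pi\ge da^2$. Therefore
$$1-u(1-2a)=\sin^2G+ua^2\le R^2/d\le(1-u/4)(1+u/d)\le1.$$
By (9) and (10), $\gamma$ is increasing. Its limit is $\sqrt d\,a_\infty\le\sqrt d/2$.

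Finally, $-Du/Da=2(d+u)/\eta\le d+1$, so $u\ge1-(d+1)a$. Hence
$$\frac{\gamma\Gamma}Z=\frac{(d+u)(\eta-1+2a)}R\ge\frac{(d+u)(1+4a)}{\sqrt d}\ge\frac{d+1}{\sqrt d}\ge\frac5{\sqrt d}.\qquad∎$$

## 5. Estimates along the $p$-harmonic profile

From now on $1<p<2$. Put
$$q=\frac p{p-1},\qquad j=\frac{q-2}2=\frac{1-\varepsilon}{2\varepsilon}>0.$$
Let $h$ be the profile of Lemma 1 for this $p$. In this section, functions of $G$ are evaluated at $G=h(r)$, with $0<r<r_*$. Define
$$\lambda_*=\frac\kappa k,\qquad m_*=(\lambda_*^2-1)Z=\frac{\kappa^2-u}{d+u},\qquad\beta=\frac{\sigma^{\varepsilon}}{\sqrt{1+m_*}},\qquad\nu=-\frac{\dot\beta}\beta,\qquad\varrho=r\beta^{q-1}.$$
These definitions give
$$\beta\lambda_*\phi'=\sigma^{p-2}h',\quad\ \beta\sqrt{1-Z}=\sigma^{p-2}\frac{\sqrt d\sin h}r,\quad\ \varrho(1+m_*)^j=R,\quad\ \dot h=R\lambda_*\phi'.\tag{11}$$

Along the profile, $\partial_\tau=\lambda_*D$ on functions of $G$. Equation (1) says that the logarithmic $\tau$-derivative of $\sigma^{p-2}h'$ is $d(1-a)/\lambda_*-d$. Using (7) and (11), we obtain
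$$\dot\lambda_*=\nu\lambda_*-d(\lambda_*-1)+R\gamma(\lambda_*^2-1),\tag{12}$$
$$\dot m_*=2\lambda_*Z\,\big[\nu\lambda_*-d(\lambda_*-1)\big].\tag{13}$$

Since $\beta=(\sin h/r)^\varepsilon(d+\kappa^2)^{(\varepsilon-1)/2}(d+u)^{1/2}$, we have
$$\nu=\varepsilon(1-c\kappa)+(1-\varepsilon)\frac{\kappa\dot\kappa}{d+\kappa^2}+\kappa(k-c).$$
By (2), this becomes
$$\nu=\frac{\varepsilon(d+\kappa^2)\,b-(1-\varepsilon)d\,\kappa(\kappa-k)}{d+\varepsilon\kappa^2},\qquad b:=1+\kappa k(2a-1)\in(0,2).\tag{14}$$
By (3), $\lambda_*>1$ for small $r$. At a point with $\lambda_*=1$ we would have $\dot\lambda_*=\nu>0$. Hence $k<\kappa<1$ throughout.

For $d\ge2$ put
$$\Lambda=\frac d{d-C_d\varepsilon},\qquad m_0=\frac{\Lambda^2-1}{d+1}.$$

**Lemma 4.** *(a) If $d=1$, then $T:=2j\,m_*/(1+m_*)<2/3$.*

*(b) If $d\ge2$, then $\nu<C_d\varepsilon$ and $m_*<m_0$.*

*(c) If $d\ge4$, then*
$$jm_*\le0.053,\qquad\nu\le\frac{5\varepsilon}{4+\varepsilon},\qquad\varrho\le\sqrt d,\qquad 8j\nu\le\frac{5\varrho}{\sqrt d}.$$

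*Proof.* Since $m_*\to0$ as $r\to0$, it suffices to prove the strict upper bounds on $T$ and $m_*$ at points where $\dot m_*\ge0$.

**(a)** By (13) and (14), $\dot m_*\ge0$ is equivalent to $\varepsilon\kappa b\ge\kappa-k$. At such a point,
$$T=\Big(\frac1\varepsilon-1\Big)\frac{\kappa^2-k^2}{1+\kappa^2}\le k(\kappa+k)\,\frac{1+\kappa^2(2a-1)}{1+\kappa^2}.$$
Note that $\kappa+k\le1+\kappa^2$.

Suppose $a\le\frac12$. Lemma 3(a) gives $1/u\ge\frac12+4a$, so
$$T\le k\big(1+u(2a-1)\big)\le k\big(\tfrac32-\tfrac54k^2\big)\le\sqrt{2/5}<\tfrac23.$$

Suppose $a\ge\frac12$. Lemma 3(a) gives $1/u\ge\frac{23}8+3(2a-1)$. Write $1+\kappa^2(2a-1)=(2a-1)(1+\kappa^2)+2(1-a)$. Then
$$T\le k+u(2a-1)\le k+\tfrac13-\tfrac{23}{24}k^2\le\tfrac13+\tfrac6{23}<\tfrac23.$$

**(b)** Let $z=\kappa k\le k$. By (14),
$$(d+\varepsilon\kappa^2)\big[\varepsilon b(1+z/d)-\nu\big]\ge(1-\varepsilon)(\kappa^2-z)(d-\varepsilon b)\ge0.$$
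So $\nu<C_d\varepsilon$ by Lemma 3(c). If $\dot m_*\ge0$, then (13) gives $\lambda_*<\Lambda$. Since $Z\le1/(d+1)$, it follows that $m_*<m_0$.

**(c)** We have $1-\Lambda^{-2}\le2C_d\varepsilon/d\le\varepsilon$. Hence $jm_0\le C_d/(d(d+1))\le0.053$. By (11) and Lemma 3(d),
$$\varrho\le R\le\sqrt d,\qquad R\le e^{0.053}\varrho\le1.06\,\varrho.$$
Also $b\le1-u(1-2a)\le R^2/d\le1$. Since $\kappa^2/d\le\frac14$, (14) gives $\nu\le\frac{5\varepsilon}{4+\varepsilon}b$. Combining this with (b),
$$\nu/\varepsilon\le\min\{1.06,\ 1.25R^2/d\}\le1.16\,R/\sqrt d.$$
Therefore $8j\nu=4(1-\varepsilon)\nu/\varepsilon\le4\cdot1.16\cdot1.06\,\varrho/\sqrt d\le5\varrho/\sqrt d$. ∎

**The equator case.** Suppose $p\le p_n$. We also allow the constant profile $h\equiv\pi/2$, for which we set
$$r_*=\infty,\qquad m_*=0,\qquad\beta=(\sqrt d/r)^\varepsilon,\qquad\nu=\varepsilon,\qquad\varrho=R=\sqrt d.$$
Since $d-\varepsilon\ge2\sqrt d$, the equation $\mu^2-(d-\varepsilon)\mu+d=0$ has a positive root $\mu$. This root satisfies $\mu^2-d\mu+d<0$. So it exceeds $da_\infty$, the smaller root of $t^2-dt+d$.

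Put $\lambda_*=\mu/(da_\infty)>1$. Since $R\gamma=da_\infty$, direct substitution shows that (11), (12) and Lemma 4(c) hold in this case too. Everything below includes it.

## 6. The calibration

Given a function $\lambda(r,G)>1$, put $m=(\lambda^2-1)Z(G)$ and $Y=\varrho(1+m)^j$. Define
$$\mathcal R=\dot\lambda-\nu\lambda+d(\lambda-1)+Y\big[\lambda\phi'\lambda_G-(\lambda^2-1)\gamma\big],\tag{15}$$
where $\dot\lambda=r\partial_r\lambda$ is taken at fixed $G$.

**Proposition 5.** *There is a locally Lipschitz, piecewise $C^1$ function $\lambda>1$ on $(0,r_*)\times[-\pi/2,\pi/2]$ such that $\lambda(r,h(r))=\lambda_*(r)$, the function $m$ is bounded, and*
$$\big(h(r)-G\big)\,\mathcal R(r,G)>0\tag{16}$$
*for every $r$ outside a discrete set and all but finitely many $G$.*

*Proof.* We first construct $\lambda$ for $G\ge0$. In each case $\lambda$ is $C^1$ near the graph of $h$ and equals $\lambda_*$ on it. So (11) and (12) give $\mathcal R(r,h(r))=0$. Fix $r$.

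On an interval where $\lambda=\lambda_*(r)$, we have $\mathcal R=\text{const}-\varrho(\lambda_*^2-1)(1+m)^j\gamma$. By (7) and (9), $\mathcal R$ is strictly decreasing in $G$ there provided that
$$2j\,\frac m{1+m}<\Gamma.\tag{17}$$

**Case $d=1$.** Take $\lambda=\lambda_*(r)$, which is at most $\sqrt{11}$. By Lemmas 4(a) and 3(a),
$$2j\frac m{1+m}\le T\max\Big\{1,\frac{Z(G)}{Z(h)}\Big\}<\frac23\cdot12\,Z(G)\le\Gamma(G).$$
So (17) holds, and (16) follows.

**Case $d=2,3$.** Take
$$\lambda=\min\Big\{\lambda_*(r),\ \sqrt{1+m_0/Z(G)}\Big\}.$$
Then $m\le m_0$. We discard the radii where $\lambda_*=\Lambda$, which form a discrete set by analyticity.

Since $m_*<m_0$ and $Z$ decreases, the second entry is the smaller one on a possibly empty interval $[0,G_0)$ with $G_0<h(r)$. There $\dot\lambda=0$ and $\lambda\ge\Lambda$. The bracket in (15) equals $m_G/(2\phi')=0$. So $\mathcal R=(d-\nu)\lambda-d>0$ by Lemma 4(b).

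In the interior of the remaining interval we have $m<m_0$. Put $s=1/\Lambda\ge1-\varepsilon$. Then
$$2j\frac{m_0}{1+m_0}=\frac{C_d}d\,\frac{(1-\varepsilon)(1+s)}{1+ds^2}\le\frac{C_d}d\,\frac{s(1+s)}{1+ds^2}\le\frac{2C_d}{d(d+1)}.$$
The last inequality is equivalent to $(1-s)(2-(d-1)s)\ge0$. Lemma 3(b) now gives (17), and (16) follows.

**Case $d\ge4$.** Define $\lambda$ by
$$y:=\frac1{\lambda^2-1}=A(r)+2jZ(G),\qquad A=\frac{1-2jm_*}{\lambda_*^2-1}>0.$$
With $\zeta=A/y\in(0,1]$, we have $m=(1-\zeta)/(2j)$, which is bounded. Substituting in (15) gives
$$-\lambda y^2\,\mathcal R=\tfrac12\dot A+\Xi,\qquad\Xi=\nu y(1+y)-d\,\frac{\lambda y}{\lambda+1}+A\lambda Y\gamma.$$
Since $y$ is strictly decreasing in $G$, it suffices to prove that $\partial_y\Xi<0$ at fixed $r$.

Direct differentiation gives
$$\partial_y\frac{\lambda y}{\lambda+1}=\frac12+\frac{(\lambda-1)^2}{2\lambda(\lambda+1)}>\frac12,\qquad\partial_y\gamma=-\frac{\gamma\Gamma}{4jZ},$$
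$$A\,\partial_y\log(\lambda Y)=\frac\zeta2\Big[\frac\zeta{1+m}-1+\lambda^{-2}\Big]\le\frac{\zeta^2}{2\lambda^2}.$$
Also $\varrho\le Y\le\varrho e^{(1-\zeta)/2}\le\varrho/\zeta$. By Lemmas 3(d) and 4(c), it follows that $A\gamma\,\partial_y(\lambda Y)\le\varrho\gamma/2\le d/4$. Therefore
$$\partial_y\Xi<\Big[\nu(1+4jZ)-\frac d4\Big]+\frac A{4j}\Big[8j\nu-\frac{\varrho\gamma\Gamma}Z\Big].$$
The second bracket is nonpositive by the same two lemmas. The first is nonpositive because $Z\le1/5$ gives
$$\nu(1+4jZ)\le\frac{5\varepsilon}{4+\varepsilon}\Big(1+\frac{2(1-\varepsilon)}{5\varepsilon}\Big)=\frac{2+3\varepsilon}{4+\varepsilon}\le1.$$

**Negative $G$.** In all three cases put $\lambda(r,G)=\lambda(r,0)$ for $G<0$. Then $m(r,G)\le m(r,0)$. Since $\lambda_G(r,0+)=0$ and $\gamma(0)=0$,
$$\mathcal R(r,G)=\mathcal R(r,0+)-Y(\lambda^2-1)\gamma(G).$$
This is positive, because $\mathcal R(r,0+)\ge0$ and $\gamma(G)<0$. ∎

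## 7. Proof of Theorem A for $1<p<2$

Rescale so that the domain is $B_\rho$ with $h(\rho)=\ell$. In case 3, take $h\equiv\pi/2$ and $\rho=1$. With $\lambda$ from Proposition 5, define
$$P=\beta\lambda\phi'(G),\qquad Q=\beta\sqrt{1-Z(G)},\qquad S(r,G)=\int_{h(r)}^GP(r,g)\,dg,$$
$$\mathcal G(r,G)=r^{-d}\partial_r(r^dS)-\frac{d\beta}r\,\phi(G)+\frac1q(P^2+Q^2)^{q/2}.$$
The function $S$ is locally Lipschitz. By dominated convergence it is $C^1$ away from the discrete set of discarded radii.

Since $P^2+Q^2=\beta^2(1+m)$, differentiation gives
$$r\,\partial_G\mathcal G=\dot P+dP-d\beta\phi'+\tfrac12\beta Ym_G=\beta\phi'\,\mathcal R.$$
By (16), for almost every $r$ the function $\mathcal G(r,\cdot)$ has a strict global maximum at $G=h(r)$. By (11), the maximum value is
$$\mathcal G(r,h)=-\sigma^{p-2}h'^2-\sigma^{p-2}\frac{d\sin^2h}{r^2}+\frac{\sigma^p}q=-\frac{\sigma^p}p.$$

**Minimality.** Let $v$ be any competitor, and evaluate $P$ and $Q$ at $(r,G_v)$. Young's inequality in $\mathbb R^2$ gives
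$$\frac1p|\nabla v|^p\ge P|\partial_rv|+\frac Qr|\nabla_\theta v|-\frac1q(P^2+Q^2)^{q/2}.\tag{18}$$
Use $|\partial_rv|\ge\partial_rG_v$, average over $\theta$, and apply Lemma 2. For almost every $r$ we obtain
$$\frac1p\big\langle|\nabla v|^p-\sigma^p\big\rangle\ge r^{-d}\partial_r\big(r^d\langle S(r,G_v)\rangle\big)+\big\langle\mathcal G(r,h)-\mathcal G(r,G_v)\big\rangle.$$

Multiply by $r^d$ and integrate over a compact subinterval of $(0,\rho)$. Since $m$ is bounded and $\beta\le\sigma^\varepsilon\le Cr^{-\varepsilon}$, we have
$$r^d|S(r,G_v)|\le Cr^{d-\varepsilon}|G_v-h|.$$
So the boundary term vanishes as $r\to0$, because $\varepsilon<1\le d$. It also vanishes as $r\to\rho$, because $G_v\to\ell$ along almost every ray. Hence
$$E_p(v)-E_p(U_h)\ge\int_{B_\rho}\big[\mathcal G(r,h)-\mathcal G(r,G_v)\big]\,dx\ge0.$$

**Uniqueness.** Suppose that $E_p(v)=E_p(U_h)$. Then $G_v=h$ almost everywhere. In case 3 this says that $v=x/|x|$.

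In cases 1 and 2, write $v=\sin h\,\theta+\cos h\,\xi$, with $|\xi|=1$ and $\xi\perp\theta$. Equality holds almost everywhere in (18). By strict convexity and (11),
$$|\partial_rv|=h',\qquad|\nabla_\theta v|=\sqrt d\sin h.$$
Since $|\partial_rv|^2=h'^2+\cos^2h\,|\partial_r\xi|^2$, the first identity gives $\xi=\xi(\theta)$. The second gives $|\nabla_\theta\xi|\le2\sqrt d\tan h(r)$ for almost every $r$. Letting $r\to0$ shows that $\xi$ is constant, and hence orthogonal to $\mathbb R^n$.

If $\ell<\pi/2$, the boundary condition forces $\xi=\mathbf e$. If $\ell=\pi/2$, every such $\xi$ is admissible and gives the same energy. ∎

## References

[BC] H. Brezis, J.-M. Coron, *Large solutions for harmonic maps in two dimensions*, Comm. Math. Phys. 92 (1983).

[CG] J.-M. Coron, R. Gulliver, *Minimizing $p$-harmonic maps into spheres*, J. Reine Angew. Math. 401 (1989).

[DGM] R. Dal Passo, L. Giacomelli, S. Moll, *Rotationally symmetric 1-harmonic maps from $D^2$ to $S^2$*, Calc. Var. PDE 32 (2008).

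[F1] A. Fardoun, *On equivariant $p$-harmonic maps*, Ann. Inst. H. Poincaré Anal. Non Linéaire 15 (1998).

[F2] A. Fardoun, *On weakly $p$-harmonic maps to a closed hemisphere*, Manuscripta Math. 116 (2005).

[H] M.-C. Hong, *On the Jäger–Kaul theorem concerning harmonic maps*, Ann. Inst. H. Poincaré Anal. Non Linéaire 17 (2000).

[IM] R. G. Iagar, S. Moll, *Rotationally symmetric $p$-harmonic maps from $D^2$ to $S^2$*, arXiv:1206.2800.

[JK] W. Jäger, H. Kaul, *Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems*, J. Reine Angew. Math. 343 (1983).

[L] F.-H. Lin, *A remark on the map $x/|x|$*, C. R. Acad. Sci. Paris Sér. I 305 (1987).

[Li] S. Li, *The hedgehog uniquely minimises every $p$-energy*, arXiv:2609.13979.

[MM] K. Mazowiecka, M. Miśkiewicz, *Regularity of minimizing $p$-harmonic maps into spheres and sharp Kato inequality*, arXiv:2302.06738.

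[SS] E. Sandier, I. Shafrir, *On the uniqueness of minimizing harmonic maps to a closed hemisphere*, Calc. Var. PDE 2 (1994).

[W] C. Wang, *Minimality and perturbation of singularities for certain $p$-harmonic maps*, Indiana Univ. Math. J. 47 (1998).
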